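\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Cone}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries A P\'olya--Szeg\H{o} principle for mixed-order quasilinear equations: symmetry, positivity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a rearrangement principle for energies that contain both $\|\Delta u\|_q$ and $\|\nabla u\|_p$. If $p\ge2$, every function can be replaced by a more concentrated one that is positive, radially decreasing and superharmonic, without increasing either norm. The threshold is optimal: for every $1<p<2$ and all $q$ close to $1$, we construct a function that has no radial competitor. For $p\ge2$ the principle shows that all extremals of the weighted inequalities interpolating between the two norms are radial and of one sign. We then prove that the first eigenvalue of
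\[
\Delta_q^2u-\Delta_pu=\lambda\,\frac{|u|^{r_\sigma-2}u}{|x|^\sigma}\quad\text{in }\R^N
\]
is simple. We also show that the doubly critical perturbation of this problem has ground states for $\lambda$ in an interval below the first eigenvalue, even when $q\ge p^*$, and that they are all radial and of one sign.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the shape of the least energy solutions of
\begin{equation}\label{prob}
\Delta_q^2u-\Delta_pu=\lambda\frac{|u|^{r_\sigma-2}u}{|x|^\sigma}
+\tau\big(|u|^{p^*-2}u+|u|^{q^{**}-2}u\big)\quad\text{in }\R^N,
\end{equation}
and of other variational problems with the same principal part. Here $\Delta_q^2u=\Delta(|\Delta u|^{q-2}\Delta u)$, $\Delta_p$ is the $p$-Laplacian, $\tau\in\{0,1\}$, $p^*=Np/(N-p)$ and $q^{**}=Nq/(N-2q)$. When dealing with \eqref{prob} we assume
\begin{equation}\label{range}
1<q<\frac N2,\quad 1<p<q^*,\quad p\ne q,\quad p<\sigma<2q,\quad
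r_\sigma=\frac{pq+\sigma(q-p)}{2q-p}.
\end{equation}
Solutions are weak solutions in $\W=D^{1,p}(\R^N)\cap D^{2,q}(\R^N)$. We write
\[
\A(u)=\|\Delta u\|_q^q,\quad \B(u)=\|\nabla u\|_p^p,\quad
I=\frac{\A}{q}+\frac{\B}{p},\quad
J(u)=\frac1{r_\sigma}\int_{\R^N}\frac{|u|^{r_\sigma}}{|x|^\sigma}\,dx.
\]

\medskip

Biharmonic equations with a $p$-Laplacian term were studied by Sun, Chu and Wu \cite{SCW}, among others. Problem \eqref{prob} was introduced by Gloss, Marinho, Perera and Ribeiro \cite{GMPR}, who observed that $I$ and $J$ have the same homogeneity under
\begin{equation}\label{scaling}
u\mapsto t^\gamma u(t\,\cdot),\qquad \gamma=\frac{2q-p}{p-q}.
\end{equation}
For $\tau=0$ they used the theory of scaled operators of Mercuri and Perera \cite{MP} to construct eigenvalues $\lambda_1\le\lambda_2\le\cdots$, where $\lambda_1=\inf_{u\ne0}I(u)/J(u)$. For $\tau=1$ and $q<p^*$ they found nontrivial solutions when $\lambda$ is slightly smaller than some $\lambda_k$. For $q>p^*$ they obtained the same conclusion after deleting the $p^*$-critical term. Their methods do not determine the sign or the symmetry of any solution, or the multiplicity of $\lambda_1$.

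\medskip

For each of the two operators separately, sign and symmetry are decided by rearrangement. The Schwarz symmetrization $u^\#$ lowers $\|\nabla u\|_p$, by the P\'olya--Szeg\H{o} inequality. Talenti's construction \cite{Ta}, which solves $-\Delta U=(\Delta u)^\#$, preserves $\|\Delta u\|_q$ and gives $U\ge u^\#$; see \cite{FGW,GGS,Li} for symmetry results in second-order Sobolev inequalities. Neither construction works for the sum. The function $u^\#$ need not have second derivatives \cite{Ci1}, and Talenti's function satisfies $\|\nabla U\|_2\ge\|\nabla u\|_2$, which is the wrong direction.

The known substitutes do not cover this situation. Cianchi's second-order principle \cite{Ci2} is designed for norms of the second derivatives alone. The Fourier rearrangement of Lenzmann and Sok \cite{LS} handles sums of terms of different orders, but it needs a quadratic energy and an even integer exponent in the nonlinearity. Factorization into a cooperative system, as in \cite{BN}, requires $p=2$. Finally, the simplicity theorems for the $p$-Laplacian \cite{Lq} and for the $q$-biharmonic operator \cite{DO} use homogeneity in $u$, which is absent here.

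\medskip

Our main result is a symmetrization that lowers both norms. Let $v^*$ be the decreasing rearrangement of $|v|$, and let $\Omega^\#$ be the centered ball with the same volume as $\Omega$. We write $v\prec w$, and say that $w$ is more concentrated than $v$, if
\[
\int_0^a v^*\,ds\le\int_0^a w^*\,ds\quad\text{for every }a>0.
\]
This implies $\|v\|_r\le\|w\|_r$ for all $1\le r\le\infty$. We denote by $\Cone$ the class of radial functions $U$, on a centered ball or on $\R^N$, such that both $U$ and $-\Delta U$ are nonnegative and radially nonincreasing. A nonzero element of $\Cone\cap\W$ is positive and strictly decreasing.

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$, and consider the inequalities
\begin{equation}\label{three}
u\prec U,\qquad \|\nabla U\|_p\le\|\nabla u\|_p,\qquad \|\Delta U\|_q\le\|\Delta u\|_q.
\end{equation}
\begin{enumerate}[label=\textnormal{(\roman*)}]
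\item Let $N\ge2$, let $\Omega\subset\R^N$ be bounded and open, and let $1\le q\le\infty$. For every $u\in W_0^{1,p}(\Omega)$ with $\Delta u\in L^q(\Omega)$ there is $U\in\Cone\cap W^{1,p}_0(\Omega^\#)$, independent of $p$ and $q$, that satisfies \eqref{three}.
\item Let $p<N$ and $1<q<N/2$. For every $u\in\W$ there is $U\in\Cone\cap\W$ that satisfies \eqref{three}.
\item In case \textnormal{(ii)}, for $r>1$ and $0\le\eta<N$ we have
\[
\int_{\R^N}\frac{|u|^r}{|x|^\eta}\,dx\le\int_{\R^N}\frac{U^r}{|x|^\eta}\,dx.
\]
If these integrals are finite and equal, and $\|\nabla U\|_p=\|\nabla u\|_p$, then $u=\pm U(\cdot-x_0)$ for some $x_0\in\R^N$, with $x_0=0$ when $\eta>0$.
\end{enumerate}
\end{theorem}

The condition $p\ge2$ has no counterpart in the classical inequalities. It cannot be relaxed, even if $U$ is only required to be radial.

\begin{theorem}\label{thm:sharp}
Let $N\ge3$ and $1<p<2$. There are $q_0\in(1,N/2)$ and a function $u$ such that, for every $q\in(1,q_0)$, we have $u\in\W$ and no radial $U\in\W$ satisfies \eqref{three}.
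\end{theorem}

The first application concerns second-order inequalities of Gagliardo--Nirenberg and Caffarelli--Kohn--Nirenberg type (see \cite{Lin}). Put $p_\eta^*=p(N-\eta)/(N-p)$ and $q_\eta^{**}=q(N-\eta)/(N-2q)$, and suppose that
\begin{equation}\label{range2}
\begin{gathered}
1<q<N/2,\qquad 1<p<N,\qquad p\ne q^*,\qquad 0\le\eta<N,\\
r>1\ \text{ lies strictly between } p_\eta^*\text{ and }q_\eta^{**}.
\end{gathered}
\end{equation}
Then there are unique $\alpha,\beta>0$ with $r=\alpha q+\beta p$ and $N-\eta=\alpha(N-2q)+\beta(N-p)$, and the inequality reads
\begin{equation}\label{GN}
\K(u):=\int_{\R^N}\frac{|u|^r}{|x|^\eta}\,dx\le C\,\A(u)^\alpha\,\B(u)^\beta,\qquad u\in\W.
\end{equation}
An extremal is a nonzero function that gives equality with the best constant.

\begin{theorem}\label{thm:GN}
Assume \eqref{range2}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $p\ge2$, then \eqref{GN} has extremals. Each of them has the form $\pm U(\cdot-x_0)$ with $U\in\Cone$, and $x_0=0$ when $\eta>0$.
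\item If $\alpha+\beta\le1$, and either $p\ge2$ or $q=2$, then there is one positive, radial, nonincreasing function $U$ such that the extremals are exactly $cU(t\,\cdot)$ with $c\ne0$ and $t>0$.
\end{enumerate}
\end{theorem}

The eigenvalue problem corresponds to $\alpha+\beta=1$, and we deduce that its first eigenvalue is simple.

\begin{theorem}\label{thm:eig}
Assume \eqref{range}, let $\tau=0$, and suppose that $p\ge2$ or $q=2$. There is a positive, radial, nonincreasing $U\in\W$ such that the eigenfunctions associated with $\lambda_1$ are exactly $\pm t^\gamma U(t\,\cdot)$, $t>0$. In particular, the minimax eigenvalues of \cite{GMPR} satisfy $\lambda_1<\lambda_2$. If $p\ge2$, then $U\in\Cone$.
\end{theorem}

For $\tau=1$, a ground state is a solution of least energy among all nontrivial solutions. The next result keeps both critical terms and needs no relation between $q$ and $p^*$.

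\begin{theorem}\label{thm:crit}
Assume \eqref{range}, and let $\tau=1$ and $p\ge2$. There is $\lambda_*\in[0,\lambda_1)$ such that, for every $\lambda\in(\lambda_*,\lambda_1)$, problem \eqref{prob} has a ground state and every ground state belongs to $\Cone$ up to sign. One can take $\lambda_*=0$ if $p>N(q-1)/(N-q-1)$.
\end{theorem}

Two natural questions are not settled here. We do not prove uniqueness of the extremals when $\alpha+\beta>1$, a range that includes the unweighted inequalities. Also, Theorem~\ref{thm:sharp} excludes a general principle for $p<2$, but it does not say that the extremals of \eqref{GN} are then nonradial.

\medskip

On a bounded domain, the function $U$ in Theorem~\ref{thm:main} is the projection of $u^\#$ onto the convex cone $\Cone$ in the norm $\|\nabla\cdot\|_2$. In terms of the flux through spheres, this is the least squares approximation of a function of one variable by concave functions. Projections onto cones are a standard replacement for positive parts in higher-order problems \cite{GGS}, and the optimality conditions that we use are familiar from convex regression \cite{GJW}. The new point is that this Hilbert space projection lowers $\|\Delta u\|_q$ for every $q$ and $\|\nabla u\|_p$ for every $p\ge2$. The first fact follows from Talenti's differential inequality and the second from the concavity of the isoperimetric profile. For $p<2$ the obstruction is that a small harmonic spike costs less energy on the slope of a radial function than at its top.

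\medskip

Section~\ref{sec:radial} describes radial functions by their fluxes and proves the radial embedding results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:principle}. Section~\ref{sec:eig} contains the proofs of Theorems~\ref{thm:GN} and~\ref{thm:eig}, and Section~\ref{sec:crit} that of Theorem~\ref{thm:crit}. The counterexample of Theorem~\ref{thm:sharp} is constructed in Section~\ref{sec:sharp}.

\section{Radial functions and embedding results}\label{sec:radial}

We regard a radial function as a function of the volume $s=\omega_N|x|^N$, where $\omega_N=|B_1|$, and primes denote derivatives in $s$. Thus $v^\#(x)=v^*(s)$. Let
\[
P(s)=N\omega_N^{1/N}s^{1-1/N},\qquad d\mu=P(s)^{-2}\,ds.
\]
The function $P$ is the perimeter of the ball of volume $s$, and it is concave. Since $N\ge2$, the measure $\mu$ has infinite mass near $0$.

Let $U$ be radial on the ball of volume $L\le\infty$, and suppose that it vanishes on the boundary, or at infinity. Its \emph{flux} is $Q=-P^2U'$. We have
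\begin{equation}\label{flux}
|\nabla U|=\frac{|Q|}{P},\qquad U(s)=\int_s^LQ\,d\mu,\qquad
\int_0^aU\,ds=\int_0^L\min\{s,a\}\,Q\,d\mu.
\end{equation}
The distribution $\Delta U$ is a locally integrable function exactly when $Q$ is locally absolutely continuous on $[0,L)$ and $Q(0)=0$. In that case $-\Delta U=Q'$, and $U\in\Cone$ means that $Q$ is nondecreasing and concave.

\begin{lemma}\label{lem:flux}
Let $1<p<N$ and $1<q<N/2$. The fluxes of the radial functions in $\W$ are exactly the locally absolutely continuous functions $Q$ on $[0,\infty)$ with $Q(0)=0$, $Q'\in L^q$ and $Q/P\in L^p$. Moreover,
\[
\A(U)=\int_0^\infty|Q'|^q\,ds,\qquad \B(U)=\int_0^\infty|Q/P|^p\,ds,\qquad |Q(s)|\le\|\Delta U\|_q\,s^{1-1/q},
\]
and
\begin{equation}\label{decay}
|U(x)|\le C\min\Big\{\|\Delta U\|_q\,|x|^{-\frac{N-2q}{q}},\ \|\nabla U\|_p\,|x|^{-\frac{N-p}{p}}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
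Given such a $Q$, let $U$ be the Newtonian potential of $Q'$. It lies in $D^{2,q}(\R^N)$ by the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities, and its flux is $Q$. Since $\nabla U\in L^p$ and $U\in L^{q^{**}}$, Sobolev's inequality gives $U\in D^{1,p}(\R^N)$. The other assertions follow from \eqref{flux} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:compact}
Assume \eqref{range2}. If radial functions $U_n$ converge weakly to $U$ in $\W$, then $\K(U_n)\to\K(U)<\infty$. The supremum $C_{\rm rad}$ of $\K/(\A^\alpha\B^\beta)$ over the nonzero radial functions in $\W$ is finite and attained.
\end{lemma}

\begin{proof}
The fluxes converge pointwise, because $Q_n'\rightharpoonup Q'$ in $L^q$. By \eqref{flux} and the bound $|Q_n|\le Cs^{1-1/q}$, we get $U_n\to U$ on $\R^N\setminus\{0\}$. The number $(N-\eta)/r$ lies strictly between $(N-2q)/q$ and $(N-p)/p$. Hence \eqref{decay} gives an integrable majorant of $|U_n|^r|x|^{-\eta}$, and $\K(U_n)\to\K(U)$.

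The quotient is invariant under $U\mapsto cU(t\,\cdot)$. Since $p\ne q^*$, these maps can give $\A(U)$ and $\B(U)$ any prescribed positive values. A maximizing sequence normalized by $\A=\B=1$ therefore has a weak limit point, which is a maximizer.
\end{proof}

We will use three classical facts about rearrangements.
\begin{enumerate}[label=$(R_{\arabic*})$]
\item\label{R1} The P\'olya--Szeg\H{o} inequality $\|\nabla v^\#\|_p\le\|\nabla v\|_p$ holds in $W^{1,p}_0(\Omega)$ and in $D^{1,p}(\R^N)$.
\item\label{R2} If $1<p<N$, equality holds for $v\in D^{1,p}(\R^N)$, and $\nabla v^\#\ne0$ a.e., then $|v|$ is a translate of $v^\#$. This is the Brothers--Ziemer theorem \cite{BZ}; see also \cite{BF}.
\item\label{R3} If $v\prec w$ and $g\ge0$ is radial and nonincreasing, then $\int g|v|\le\int gv^\#\le\int gw^\#$. These are the Hardy--Littlewood inequality and Hardy's lemma \cite[Chapter 2]{BS}.
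\end{enumerate}

\begin{lemma}\label{lem:K}
Let $r>1$ and $0\le\eta<N$. If $u\prec U$ and $U=U^\#$, then $\K(u)\le\K(U)$. If $\K(u)=\K(U)<\infty$, then $u^\#=U$.
\end{lemma}

\begin{proof}
The Hardy--Littlewood inequality gives $\K(u)\le\K(u^\#)$. For $v=\min\{u^\#,n\}\chi_{B_n}$, fact \ref{R3} and H\"older's inequality give
\[
\K(v)\le\int\frac{v^{r-1}u^\#}{|x|^\eta}\,dx\le\int\frac{v^{r-1}U}{|x|^\eta}\,dx\le\K(v)^{1-1/r}\K(U)^{1/r}.
\]
Letting $n\to\infty$, we get $\K(u^\#)\le\K(U)$. If $\K(u)=\K(U)<\infty$, we may take $v=u^\#$ in this chain. Equality in H\"older's inequality then gives $u^\#=U$.
\end{proof}

\section{The rearrangement principle}\label{sec:principle}

Let $N\ge2$, let $\Omega$ be bounded and open, and put $L=|\Omega|$. Fix $u\in W^{1,2}_0(\Omega)$ with $\Delta u\in L^1(\Omega)$. Let $F\ge0$ be the flux of $u^\#$. By \ref{R1}, it belongs to the Hilbert space $H=L^2((0,L),\mu)$. The function
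\[
M(s)=\int_0^s(\Delta u)^*\,dt
\]
is continuous, nondecreasing and concave, and $M(0)=0$. The following inequality is due to Talenti \cite{Ta}. We include a short proof.

\begin{lemma}\label{lem:talenti}
We have $F\le M$ a.e.\ in $(0,L)$.
\end{lemma}

\begin{proof}
For $0<a<b<L$, let
\[
v=\operatorname{sgn}(u)\,\min\big\{(|u|-u^*(b))_+,\ u^*(a)-u^*(b)\big\}.
\]
Then $v\in W^{1,2}_0(\Omega)$, $|v|\le\int_a^bF\,d\mu$ and $|\{v\neq0\}|\le b$. The flux of $v^\#$ is $F\chi_{(a,b)}$. By \ref{R1},
\[
\int_a^bF^2\,d\mu\le\int_\Omega|\nabla v|^2\,dx=-\int_\Omega v\,\Delta u\,dx\le M(b)\int_a^bF\,d\mu.
\]
Lebesgue's differentiation theorem gives $F^2\le MF$ a.e.
\end{proof}

Let $\Sigma\subset H$ be the set of nonnegative, nondecreasing, concave functions. It is a closed convex cone. Its elements extend continuously to $[0,L]$, and they vanish at $0$ because $\mu$ has infinite mass there. Let $Q$ be the point of $\Sigma$ nearest to $F$, and let $U\in\Cone\cap W^{1,2}_0(\Omega^\#)$ be the function with flux $Q$.

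\begin{proposition}\label{prop:main}
The function $U$ satisfies $u\prec U$, $\Delta U\prec\Delta u$ and
\begin{equation}\label{grad}
\int_{\Omega^\#}(|\nabla U|-t)_+^2\,dx\le\int_{\Omega^\#}(|\nabla u^\#|-t)_+^2\,dx\quad\text{for every }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
There are three steps.

\medskip
\noindent\textbf{Step 1:} $u\prec U$.
The projection onto a closed convex cone satisfies
\[
\int_0^L(Q-F)\,\phi\,d\mu\ge0\quad\text{for all }\phi\in\Sigma,\qquad \int_0^L(Q-F)\,Q\,d\mu=0.
\]
For $0<a\le L$ the function $\min\{s,a\}$ belongs to $\Sigma$. Hence, by \eqref{flux},
\[
D(a):=\int_0^a(U-u^*)\,ds=\int_0^L\min\{s,a\}\,(Q-F)\,d\mu\ge0.
\]
This says that $u\prec U$.

We record the structure of $D$ for the next two steps. It is $C^1$ on $(0,L]$, its derivative $U-u^*$ is locally absolutely continuous and vanishes at $L$, and
\[
D''=(F-Q)P^{-2}\quad\text{a.e.}
\]
Let $Z=\{a\in(0,L]:D(a)=0\}$. Since $D\ge0$, we have $D=D'=0$ on $Z$, and therefore $D''=0$ a.e.\ on $Z$.

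There is a nonnegative measure $\nu$ on $(0,L]$ such that $Q'(s)=\nu((s,L])$ a.e., that is, $Q(s)=\int\min\{s,a\}\,d\nu(a)$. Since $|Q-F|\,Q$ is $\mu$-integrable, Fubini's theorem gives
\[
\int D\,d\nu=\int_0^L(Q-F)\,Q\,d\mu=0.
\]
So $\nu$ is concentrated on $Z$. Let $(a,b)$ be a component of $(0,L)\setminus Z$. Then $Q$ is affine on $(a,b)$, and either $a\in Z$ or $a=0$. If $b\notin Z$, then $b=L$ and $Q$ is constant on $(a,b)$.

\medskip
\noindent\textbf{Step 2:} $\Delta U\prec\Delta u$.
As $-\Delta U=Q'$ is nonnegative and nonincreasing, we have to show that $Q\le M$. Suppose that $Q(z)>M(z)$ for some $z\in Z$. By continuity and Lemma~\ref{lem:talenti}, $D''<0$ a.e.\ in a left neighborhood of $z$. Since $D(z)=D'(z)=0$, the function $D$ is negative there, which is impossible. Thus $Q\le M$ on $Z\cup\{0\}$.

Now let $(a,b)$ be a component of $(0,L)\setminus Z$. If $b\in Z$, then $Q\le M$ on $(a,b)$ because $Q$ is affine and $M$ is concave. If $b\notin Z$, the same holds because $Q$ is constant and $M$ is nondecreasing.

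\medskip
\noindent\textbf{Step 3:} Proof of \eqref{grad}.
By monotone convergence we may assume $t>0$. Put $h=(Q-tP)_+$. The convexity of $y\mapsto(y-t)_+^2$ gives
\[
\Big(\frac FP-t\Big)_+^2-\Big(\frac QP-t\Big)_+^2\ge2\Big(\frac QP-t\Big)_+\frac{F-Q}{P}=2hD''.
\]
The function $hD''$ is integrable, because $0\le h\le Q$ and $F,Q\in H$, and it vanishes a.e.\ on $Z$. It is therefore enough to show that $\int_a^bhD''\,ds\ge0$ for each component $(a,b)$ of $(0,L)\setminus Z$.

On $(a,b)$ the function $Q$ is affine and $P$ is concave, so $h$ is convex. If $a=0$, then $Q$ is a multiple of $s$, and so $h$ vanishes near $0$. In all cases $h$ is Lipschitz on $(a,b)$, and two integrations by parts give
\[
\int_a^bhD''\,ds=\big[hD'-h'D\big]_a^b+\int_{(a,b)}D\,dh'.
\]
The last integral is nonnegative. The boundary terms vanish at points of $Z$ and at $a=0$. If $b\notin Z$, then $b=L$ and $Q$ is constant, so $h$ is nonincreasing. Since $D'(L)=0$, the boundary term is then $-h'(L-)D(L)\ge0$.
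\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) Take $U$ as above. The relation $\Delta U\prec\Delta u$ gives $\|\Delta U\|_q\le\|\Delta u\|_q$. For $p=2$ the gradient inequality follows from \eqref{grad} with $t=0$ and from \ref{R1}. For $p>2$ we integrate \eqref{grad} in $t$, using
\[
y^p=\frac{p(p-1)(p-2)}2\int_0^\infty(y-t)_+^2\,t^{p-3}\,dt,\qquad y\ge0,
\]
and then apply \ref{R1}.

(ii) Choose $u_n\in C_c^\infty(\R^N)$ with $u_n\to u$ in $\W$. Apply (i) in balls of volume $L_n\to\infty$ that contain the supports, and let $U_n$ and $Q_n$ be the resulting functions and fluxes. The $Q_n$ are nondecreasing and concave, and $0\le Q_n\le Cs^{1-1/q}$. Along a subsequence they converge pointwise to a function $Q$ with the same properties. By concavity, $Q_n'\to Q'$ a.e. Fatou's lemma and Lemma~\ref{lem:flux} show that $Q$ is the flux of some $U\in\Cone\cap\W$ which satisfies the two norm inequalities in \eqref{three}. Since $q<N/2$, the function $\min\{s,a\}s^{1-1/q}$ is $\mu$-integrable. Hence \eqref{flux} and dominated convergence give
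\[
\int_0^aU\,ds=\lim_{n\to\infty}\int_0^aU_n\,ds\ge\lim_{n\to\infty}\int_0^au_n^*\,ds=\int_0^au^*\,ds.
\]

(iii) The inequality is Lemma~\ref{lem:K}. In the case of equality that lemma gives $u^\#=U$, and we may assume $U\ne0$. Then $Q>0$ on $(0,\infty)$, so $\nabla U\ne0$ away from the origin. By \ref{R2}, $|u|=U(\cdot-x_0)$. This function is bounded below by a positive constant on each ball, so the Sobolev function $u$ has constant sign. If $\eta>0$, both $U^r$ and $|x|^{-\eta}$ are strictly decreasing, and the layer cake formula gives $\K(U(\cdot-x_0))<\K(U)$ unless $x_0=0$.
\end{proof}

\begin{remark}
Part (i) contains a Faber--Krahn inequality for $\Delta_q^2-\Delta_p$ with Navier conditions. If $p\ge2$ and $W_0^{1,p}$ embeds in $L^r$, then among bounded open sets of given volume the ball minimizes
\[
\inf\big\{I(u):u\in W_0^{1,p}(\Omega),\ \Delta u\in L^q(\Omega),\ \|u\|_r=1\big\}.
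\]
\end{remark}

\section{Extremals and the scaled eigenvalue problem}\label{sec:eig}

The space $\W$ is not closed under pointwise maxima and minima. By Lemma~\ref{lem:flux}, however, the set of fluxes of its radial elements is. This gives uniqueness in the radial class for every $p$.

\begin{lemma}\label{lem:unique}
Assume \eqref{range2} and $\alpha+\beta\le1$. There are exactly two radial functions with $\A=\B=1$ and $\K=C_{\rm rad}$. They are $\pm U$, where $U$ is positive and nonincreasing.
\end{lemma}

\begin{proof}
Such functions exist by Lemma~\ref{lem:compact}. Let $U_1,U_2$ be two of them, with fluxes $Q_1,Q_2$. Let $U_+$ and $U_-$ be the functions with fluxes $\max\{Q_1,Q_2\}$ and $\min\{Q_1,Q_2\}$. By Lemma~\ref{lem:flux},
\[
\A(U_+)+\A(U_-)=2,\qquad\B(U_+)+\B(U_-)=2.
\]
The function $(x,y)\mapsto x^\alpha y^\beta$ is concave, so
\begin{equation}\label{upper}
\K(U_+)+\K(U_-)\le2C_{\rm rad}=\K(U_1)+\K(U_2).
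\end{equation}
On the other hand, $U_++U_-=U_1+U_2$ and
\[
U_+(s)-U_-(s)=\int_s^\infty|Q_1-Q_2|\,d\mu\ge|U_1(s)-U_2(s)|.
\]
If $Q_1-Q_2$ changes sign, this inequality is strict for small $s$. By the strict convexity of $|\cdot|^r$, we then have $|U_+|^r+|U_-|^r\ge|U_1|^r+|U_2|^r$, with strict inequality near the origin. This contradicts \eqref{upper}. So $Q_1-Q_2$ does not change sign.

Taking $U_2=-U_1$, we see that every maximizer has a flux of one sign. Two nonnegative such fluxes are ordered and have the same value of $\B$, so they coincide. The corresponding function $U$ is nonnegative and nonincreasing. If it had compact support, then adding $\epsilon\zeta$, with $\zeta$ a radial cutoff equal to $1$ near that support, would increase $\K$ by at least a positive multiple of $\epsilon$. It would change $\A$ and $\B$ only by $O(\epsilon^q)$ and $O(\epsilon^p)$, contradicting maximality. Thus $U>0$.
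\end{proof}

When $q=2$, a direct argument gives symmetry in this range for all $p$. We use polar coordinates $x=\rho\omega$.

\begin{lemma}\label{lem:rays}
Assume \eqref{range2}, $\alpha+\beta\le1$ and $q=2$. Then
\[
\K(u)\le C_{\rm rad}\,\A(u)^\alpha\,\|\partial_\rho u\|_p^{p\beta}\quad\text{for all }u\in\W.
\]
\end{lemma}

\begin{proof}
Since $p<N$ and $N>4$, the space $C_c^\infty(\R^N\setminus\{0\})$ is dense in $\W$, and we may take $u$ in it. Write $\Delta=\Delta_\rho+\rho^{-2}\Delta_S$, where $\Delta_S$ is the Laplacian of the unit sphere. Integration by parts gives
\[
\int_{\R^N}\Delta_\rho u\,\frac{\Delta_Su}{\rho^2}\,dx
=\int_{\R^N}\Big(\frac{|\partial_\rho\nabla_Su|^2}{\rho^2}+(N-4)\frac{|\nabla_Su|^2}{\rho^4}\Big)dx\ge0.
\]
Hence $\|\Delta_\rho u\|_2\le\|\Delta u\|_2$, a known inequality (see \cite{MOW}). Apply the radial inequality to $x\mapsto u(|x|\omega)$ and average over $\omega$. Jensen's inequality for the concave function $x^\alpha y^\beta$ finishes the proof.
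\end{proof}

\subsection*{Proof of Theorem \ref{thm:GN}}

\begin{proof}
Let $p\ge2$ and $u\in\W\setminus\{0\}$, and take $U$ from Theorem~\ref{thm:main}. Then
\[
\K(u)\le\K(U)\le C_{\rm rad}\,\A(U)^\alpha\B(U)^\beta\le C_{\rm rad}\,\A(u)^\alpha\B(u)^\beta.
\]
So the best constant is $C_{\rm rad}$, and it is attained by Lemma~\ref{lem:compact}. If $u$ is an extremal, then $\K(u)=\K(U)$ and $\B(u)=\B(U)$. Theorem~\ref{thm:main}(iii) now proves (i).

Suppose that $\alpha+\beta\le1$. Then $N-\eta<N$, so $\eta>0$, and for $p\ge2$ all extremals are radial by (i). If $q=2$, Lemma~\ref{lem:rays} shows that the best constant is $C_{\rm rad}$ and that every extremal satisfies $|\nabla u|=|\partial_\rho u|$ a.e. It is therefore radial. In both cases Lemma~\ref{lem:unique} gives (ii).
\end{proof}

From here to the end of Section~\ref{sec:crit} we assume \eqref{range} and take $(r,\eta)=(r_\sigma,\sigma)$. Then \eqref{range2} holds, with
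\[
\alpha=\frac{\sigma-p}{2q-p},\qquad\beta=1-\alpha.
\]
The scaling \eqref{scaling} multiplies $\A$, $\B$ and $J$ by $t^{s_0}$, where
\begin{equation}\label{s0}
s_0=q(\gamma+2)-N=p(\gamma+1)-N=r_\sigma\gamma+\sigma-N=\frac{pq}{p-q}-N\ne0.
\end{equation}
By \cite[Theorem 1.3 and Proposition 8.2]{GMPR}, which impose no relation between $q$ and $p^*$, every solution $u\in\W$ of \eqref{prob} satisfies the Pohozaev identity
\[
\frac{N-2q}{q}\Big(\A(u)-\tau\|u\|_{q^{**}}^{q^{**}}\Big)+\frac{N-p}{p}\Big(\B(u)-\tau\|u\|_{p^*}^{p^*}\Big)=\lambda(N-\sigma)J(u).
\]
We test \eqref{prob} with $\gamma u$, subtract this identity and divide by $s_0$. The result is
\begin{equation}\label{poho}
I(u)-\lambda J(u)=\tau\Big(\frac1p\|u\|_{p^*}^{p^*}+\frac1q\|u\|_{q^{**}}^{q^{**}}\Big).
\end{equation}

\subsection*{Proof of Theorem \ref{thm:eig}}

\begin{proof}
By \eqref{poho}, an eigenfunction associated with $\lambda_1$ minimizes $I/J$. Conversely, a minimizer of $I/J$ minimizes $I-\lambda_1J$, and so it is an eigenfunction. The weighted arithmetic--geometric mean inequality gives
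\[
I\ge\Big(\frac{\A}{\alpha q}\Big)^\alpha\Big(\frac{\B}{\beta p}\Big)^\beta,
\quad\text{with equality exactly when}\quad\frac{\A}{\B}=\frac{\alpha q}{\beta p}.
\]
Hence the minimizers of $I/J$ are the extremals of \eqref{GN} with this value of $\A/\B$. Normalize the function $U$ of Theorem~\ref{thm:GN}(ii) so that it has this value. The map $U\mapsto cU(t\,\cdot)$ multiplies $\A/\B$ by $|c|^{q-p}t^{2q-p}$, which equals $1$ exactly when $|c|=t^\gamma$. This identifies the eigenfunctions. If $p\ge2$, then $U\in\Cone$ by Theorem~\ref{thm:GN}(i).

The first eigenfunctions with $I=1$ form one antipodal pair, whose cohomological index is $1$. If $\lambda_1=\lambda_2$, this set would have index at least $2$, by \cite[Theorem 3.3(ii)]{GMPR}. So $\lambda_1<\lambda_2$.
\end{proof}

\section{Ground states in the double critical case}\label{sec:crit}

Let $p\ge2$, $\tau=1$ and $0<\lambda<\lambda_1$. For $u\in\W$ and $T\ge0$, put
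\[
\varphi_u(T)=T\big(I(u)-\lambda J(u)\big)-\frac{T^{p^*/p}}{p^*}\|u\|_{p^*}^{p^*}-\frac{T^{q^{**}/q}}{q^{**}}\|u\|_{q^{**}}^{q^{**}}.
\]
The energy of \eqref{prob} is $\Phi(u)=\varphi_u(1)$, and $\Phi(t^\gamma u(t\,\cdot))=\varphi_u(t^{s_0})$. For $u\ne0$ the function $\varphi_u$ is strictly concave, has positive slope at $0$, and has a unique maximum point $T_u>0$. In the spirit of the Nehari--Pohozaev method of Ruiz \cite{Ru}, we define
\[
\Theta(u)=\varphi_u(T_u),\qquad c_\lambda=\inf_{u\ne0}\Theta(u).
\]
The functional $\Theta$ is invariant under \eqref{scaling}. Normalizing by $I(u)=1$ and using the two Sobolev inequalities, we see that $c_\lambda>0$.

\begin{lemma}\label{lem:ground}
If $c_\lambda$ is attained, then \eqref{prob} has a ground state, and every ground state belongs to $\Cone$ up to sign.
\end{lemma}

\begin{proof}
By \eqref{poho}, each nontrivial solution has $T_u=1$, and so $\Phi(u)=\Theta(u)\ge c_\lambda$. By the implicit function theorem, $\Theta$ is $C^1$ on $\W\setminus\{0\}$, and $\Theta'(u)=\Phi'(u)$ whenever $T_u=1$. A minimizer of $\Theta$, rescaled so that $T_u=1$, is therefore a solution with energy $c_\lambda$. Thus ground states exist, and each of them minimizes $\Theta$.

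Let $u$ be a ground state and take $U$ from Theorem~\ref{thm:main}. Each of the five terms of $\varphi_U$, counted with its sign, is at most the corresponding term of $\varphi_u$. Since
\[
c_\lambda\le\varphi_U(T_U)\le\varphi_u(T_U)\le c_\lambda,
\]
all the terms agree. In particular $J(U)=J(u)$ and $\B(U)=\B(u)$. Theorem~\ref{thm:main}(iii) gives $u=\pm U$.
\end{proof}

Let $S_{1,p}$ and $S_{2,q}$ be the best constants in $S_{1,p}\|u\|_{p^*}^p\le\B(u)$ and $S_{2,q}\|u\|_{q^{**}}^q\le\A(u)$, and set
\[
m_p=\frac1N S_{1,p}^{N/p},\qquad m_q=\frac2N S_{2,q}^{N/(2q)}.
\]

\begin{lemma}\label{lem:attained}
If $c_\lambda<\min\{m_p,m_q\}$, then $c_\lambda$ is attained.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} and scaling, there is a minimizing sequence $U_n\in\Cone$ with $T_{U_n}=1$. Since $p<2q$, the identity $\varphi_{U_n}'(1)=0$ gives
\[
\Theta(U_n)\ge\frac pN\big(I(U_n)-\lambda J(U_n)\big)\ge\frac pN\Big(1-\frac\lambda{\lambda_1}\Big)I(U_n).
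\]
So we may assume $U_n\rightharpoonup U$ in $\W$. By Lemma~\ref{lem:compact} and its proof, $J(U_n)\to J(U)$, and both $U_n$ and the fluxes $Q_n$ converge pointwise. The fluxes are concave, so $Q_n'$ converges a.e.\ as well. Thus $U_n$, $\nabla U_n$ and $\Delta U_n$ all converge a.e.

Put $v_n=U_n-U$. Along a subsequence, let $a,b,c,d$ be the limits of $\A(v_n)$, $\B(v_n)$, $\|v_n\|_{q^{**}}^{q^{**}}$ and $\|v_n\|_{p^*}^{p^*}$. By the Brezis--Lieb lemma \cite{BL}, $\varphi_{U_n}$ converges pointwise to $\varphi=\varphi_U+\psi_q+\psi_p$, where
\[
\psi_q(T)=\frac aq\,T-\frac c{q^{**}}\,T^{q^{**}/q},\qquad
\psi_p(T)=\frac bp\,T-\frac d{p^*}\,T^{p^*/p}.
\]
We have $\varphi\le c_\lambda=\varphi(1)$. By the Sobolev inequalities, either $\psi_q\equiv0$, or $a>0$ and $\sup\psi_q\ge m_q$. The same alternative holds for $\psi_p$, with $b$ and $m_p$.

Each of the three summands that is not identically zero is concave and increases on a maximal interval $(0,T_i)$, where $T_i\le\infty$. Let $T_0$ be the smallest $T_i$. It is finite, since otherwise $\varphi$ would be linear and unbounded. At $T_0$ all summands are nonnegative, and one of the nonzero ones attains its maximum. That maximum is at most $\varphi(T_0)\le c_\lambda<\min\{m_p,m_q\}$, so the summand in question is $\varphi_U$. Therefore $U\ne0$ and $\Theta(U)\le c_\lambda$.
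\end{proof}

\subsection*{Proof of Theorem \ref{thm:crit}}

\begin{proof}
Evaluating $\Theta$ at a first eigenfunction shows that $c_\lambda\to0$ as $\lambda\nearrow\lambda_1$. Together with Lemmas~\ref{lem:ground} and~\ref{lem:attained}, this proves the first assertion.

Now assume $p>N(q-1)/(N-q-1)$. We check that both Sobolev inequalities have extremals in $\W$. The Aubin--Talenti function
\[
Z_p=\big(1+|x|^{p/(p-1)}\big)^{-(N-p)/p}
\]
is bounded, and its Hessian is $O(|x|^{-2})$ near $0$ and $O(|x|^{-2-(N-p)/(p-1)})$ at infinity. Since $2q<N$ and $(N-p)/p>(N-2q)/q$, we get $Z_p\in\W$.

The constant $S_{2,q}$ has a positive, radial, superharmonic extremal $Z_q$ \cite{Li}. After normalization, $Z_q$ and $(-\Delta Z_q)^{q-1}$ form the ground state of a critical Lane--Emden system. Hulshof and van der Vorst \cite{HV} proved that at least one of the two components is $O(|x|^{2-N})$ at infinity. If this component is $Z_q$, its nondecreasing flux is bounded. Otherwise $\Delta Z_q=O(|x|^{-(N-2)/(q-1)})$. In both cases,
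\[
|\nabla Z_q|\le C\Big(|x|^{1-N}\log|x|+|x|^{-\frac{N-q-1}{q-1}}\Big)\quad\text{for }|x|\ge2.
\]
By our assumption on $p$, and since $\nabla Z_q\in L^{q^*}$, this gives $Z_q\in\W$.

Fix $\lambda\in(0,\lambda_1)$, and choose $u=cZ_q(t\,\cdot)$ with $\A(u)=1$ and $\B(u)=\epsilon$. The invariance of $J/(\A^\alpha\B^\beta)$ gives $J(u)=J_0\epsilon^\beta$, where $J_0>0$ does not depend on $\epsilon$. Since $\beta<1$, we have $I(u)-\lambda J(u)<1/q$ for small $\epsilon$. Therefore
\[
c_\lambda\le\Theta(u)<\max_{T>0}\Big(\frac Tq-\frac{T^{q^{**}/q}}{q^{**}}\,S_{2,q}^{-q^{**}/q}\Big)=m_q.
\]
The same argument with $Z_p$, $\B(u)=1$ and $\A(u)=\epsilon$ gives $c_\lambda<m_p$. So we can take $\lambda_*=0$.
\end{proof}

\section{Failure of the principle for \texorpdfstring{$1<p<2$}{1<p<2}}\label{sec:sharp}

Fix $N\ge3$ and $1<p<2$. We attach a small spike to a radial function $V$, once at a point of its slope and once at its top. The first function will be the counterexample $u$. The second, $U_0$, will be shown to be an almost optimal radial competitor.

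Let $\vartheta=(2-p)(1-1/N)\in(0,1)$. Define $c>0$ and the function $Y$ by
\[
c^{p-1}P^{2-p}=s^\vartheta,\qquad Y^{p-1}P^{2-p}=s.
\]
Then $Y=c\,s^{(1-\vartheta)/(p-1)}$, and this exponent is larger than $1$. Given $L>1$, define the concave function
\[
\Gamma(s)=
\begin{cases}
\min\{s,L^{1-\vartheta}s^\vartheta\}&\text{if }p>N/(N-1)\quad\text{(Case 1)},\\
\min\{s,L\}&\text{if }p\le N/(N-1)\quad\text{(Case 2)},
\end{cases}
\]
and regard $f=\Gamma'$ as a nonincreasing radial function. Let $V$ be the radial function whose flux $Q_V\ge0$ is given by
\[
Q_V^{p-1}P^{2-p}=\min\{\Gamma,s^\vartheta\}.
\]
Thus $Q_V=Y$ on $(0,1)$. In Case 1, $Q_V=c$ on $(1,\infty)$ and $\|\Delta V\|_1=c$. In Case 2, $Q_V=c$ on $(1,L^{1/\vartheta})$ and then decreases to $0$, so $\|\Delta V\|_1=2c$. In both cases $Q_V/P\in L^p$ and $Q_V'\in L^1\cap L^\infty$, so $V\in\W$ for every $q\in(1,N/2)$. Also $\Gamma/P\in L^{p/(p-1)}$, so
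\[
E(v)=\frac1p\|\nabla v\|_p^p-\int_{\R^N}fv\,dx
\]
is finite on $D^{1,p}(\R^N)$. In the centered ball $B_*$ of volume $1$ we have $|\nabla V|^{p-2}\nabla V=-x/N$, whatever the value of $L$. In particular $-\Delta_pV=f=1$ in $B_*$.

Fix $x_0$ and $d>0$ with $\overline{B_{2d}(x_0)}\subset B_*\setminus\{0\}$. Fix a smooth radial cutoff $0\le\zeta\le1$ that equals $1$ on $B_d$ and is supported in $B_{2d}$. For small $\ell>0$ and $k>1$, put
\[
m=\ell^{N-1},\qquad Q_1=\min\{k^{1/(p-1)}Y,\,m\},\qquad Q_0=\max\{Q_V,\,Q_1\chi_{(0,1)}\},
\]
and define $a<b$ by $k^{1/(p-1)}Y(a)=Y(b)=m$. Let $\phi$ and $U_0$ be the radial functions with fluxes $\zeta Q_1$ and $Q_0$, and set
\[
u=V+\phi(\cdot-x_0),\qquad \phi_0=U_0-V.
\]
We take $\ell$ so small that $b<|B_d|$. The flux of $\phi_0$ is $(Q_1-Y)\chi_{(0,b)}$, so $0\le\phi_0\le\phi$. We have $-\Delta\phi\ge-Cm$, while $-\Delta V$ has a positive lower bound on $B_{2d}(x_0)$. For small $\ell$ it follows that $-\Delta u\ge0$ on this ball. Since $\int\Delta\phi=0$,
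\begin{equation}\label{mass}
\|\Delta u\|_1=\|\Delta V\|_1.
\end{equation}
Moreover $\Delta u\in L^1\cap L^\infty$, and $u\in\W$ for every $q\in(1,N/2)$.

\begin{lemma}\label{lem:gain}
There are $\ell,\delta>0$ and $k_0>1$ such that $E(u)\le E(U_0)-\delta$ for all $k\ge k_0$ and $L>1$.
\end{lemma}

\begin{proof}
Let $\Lambda(\xi,z)=\frac1p|z+\xi|^p-\frac1p|z|^p-|z|^{p-2}z\cdot\xi\ge0$. Write $\xi=\nabla\phi(x)$ and $e=\nabla V(x_0)\ne0$. Since $-\Delta_pV=f$ in $B_*$,
\[
E(u)-E(U_0)=\int\Lambda\big(\xi,\nabla V(x_0+x)\big)\,dx-\int\Lambda(\nabla\phi_0,\nabla V)\,dx.
\]
Because $p<2$, we have $\Lambda\le C|\xi|^2$ and $|\nabla_z\Lambda|\le C|\xi|$ for all $\xi$, as long as $z$ stays in a compact subset of $\R^N\setminus\{0\}$. Also $|\xi|\le m/P=C(\ell/|x|)^{N-1}$, with equality on $\{\ell<|x|<2\ell\}$ once $k$ is so large that $a\le|B_\ell|$.

Let $R>2$, and let $\ell$ be so small that $R\ell<d$. Then
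\[
\int_{|x|>R\ell}|\xi|^2\,dx\le CR^{2-N}\ell^N,\qquad\int_{B_{R\ell}}|x|\,|\xi|\,dx\le CR^2\ell^{N+1},
\]
and consequently
\[
\int\Lambda\big(\xi,\nabla V(x_0+x)\big)\,dx\le\int_{B_{R\ell}}\Lambda(\xi,e)\,dx+C\ell^N\big(R^{2-N}+R^2\ell\big).
\]
The field $\xi$ is odd, and $t\mapsto t^{p/2}$ is concave and strictly subadditive. Averaging over $x$ and $-x$, we get
\[
\int_{B_{R\ell}}\Lambda(\xi,e)\,dx\le\frac1p\int_{B_{R\ell}}\Big[(|e|^2+|\xi|^2)^{p/2}-|e|^p\Big]dx\le\frac1p\int_{B_{R\ell}}|\xi|^p\,dx-c_0\ell^N.
\]
The constant $c_0>0$ comes from the annulus $\{\ell<|x|<2\ell\}$, where $|\xi|$ lies between two fixed positive numbers.

We have $Y(|B_{R\ell}|)=C(R\ell)^{N-1+1/(p-1)}<m$ for small $\ell$. Then $\nabla U_0=\xi$ in $B_{R\ell}$, and there
\[
\Lambda(\nabla\phi_0,\nabla V)\ge\frac1p|\xi|^p-|\nabla V|^{p-1}|\xi|=\frac1p|\xi|^p-\frac{|x|\,|\xi|}N.
\]
Altogether, $E(u)-E(U_0)\le\ell^N(-c_0+CR^{2-N}+CR^2\ell)$, with $c_0$ and $C$ independent of $R,\ell,k,L$. We choose first $R$ large and then $\ell$ small.
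\end{proof}

We now keep $\ell$, and hence $m$ and $b$, fixed. The function $h=Q_0^{p-1}P^{2-p}$ equals $ks$ on $(0,a)$, $m^{p-1}P^{2-p}$ on $(a,b)$, $s$ on $(b,1)$, and $\min\{\Gamma,s^\vartheta\}$ on $(1,\infty)$. For $\varepsilon\in[ka,b]$ put
\[
G=\Gamma+\min\{ks,\varepsilon\}-\min\{s,\varepsilon\},\qquad w(s)=\int_s^\infty(G-h)\,d\mu,\qquad\kappa=w(1).
\]
In Case 1, $w(s)=O(s^{1-p(N-1)/N})$ at infinity, and the exponent is negative. In Case 2, $w=0$ on $[L^{1/\vartheta},\infty)$.

\begin{lemma}\label{lem:calib}
For each $k>1$ one can choose $\varepsilon=\varepsilon(k)$ and $L=L(k)$ so that
\[
0\le w\le\kappa,\qquad w=\kappa\ \text{ on }(0,a]\cup[b,1].
\]
Moreover, $\varepsilon(k)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
On $(0,1)$ we have $G=\max\{s,\min\{ks,\varepsilon\}\}$, so $G=h$ on $(0,a)\cup(b,1)$. On $(a,b)$ the function $h$ increases from $ka$ to $b$ and satisfies $s<h<ks$. Hence $G-h$ has the sign of $\varepsilon-h$ there. By continuity, there is $\varepsilon\in(ka,b)$, independent of $L$, such that
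\begin{equation}\label{balance}
\int_a^b(G-h)\,d\mu=0.
\end{equation}
Then $w=\kappa$ on $(0,a]\cup[b,1]$. On $(a,b)$ we have $\kappa-C_k\le w\le\kappa$, with $C_k$ independent of $L$, because $G-h$ is first positive and then negative. On $(1,\infty)$ we have $G\ge h$, so $0\le w\le\kappa$. Finally, $\kappa\ge\int_1^L(s-s^\vartheta)\,d\mu\to\infty$ as $L\to\infty$, and we choose $L$ so that $\kappa\ge C_k$.

As $k\to\infty$, we have $a\to0$ and $ka=m^{p-1}P(a)^{2-p}\to0$. Suppose that $\varepsilon\ge\varepsilon_0>0$ along a sequence, and define $s_1$ by $m^{p-1}P(s_1)^{2-p}=\varepsilon_0/2$. For large $k$, the integral in \eqref{balance} is at least
\[
\frac{\varepsilon_0}2\,\mu\big((\varepsilon_0/k,s_1)\big)-b\,\mu\big((s_1,b)\big).
\]
This tends to $+\infty$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Take $k\ge k_0$, with $\varepsilon$ and $L$ as in Lemma~\ref{lem:calib}. Below, $C$ does not depend on $k$, and $o(1)$ tends to $0$ as $q\searrow1$ for fixed $k$, uniformly in $U$.

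Suppose that a radial $U\in\W$, with flux $Q$, satisfies \eqref{three}. Replacing $Q$ by $|Q|$ preserves both norms and does not decrease $|U|$. So we may assume $Q\ge0$, and then $U=U^\#$. By \eqref{mass},
\[
\|Q'\|_q\le\|\Delta u\|_q=\|\Delta V\|_1+o(1).
\]
We claim that
\begin{equation}\label{claim}
\int_0^\infty(G-h)(Q-Q_0)\,d\mu=\int_0^\infty w\,(Q'-Q_0')\,ds\le o(1).
\end{equation}
The equality is Fubini's theorem, since $w\in L^{q/(q-1)}$ for $q$ close to $1$. We have $w=\kappa$ where $Q_0'>0$ and $w=0$ where $Q_0'<0$, so $\int wQ_0'=\kappa c$. In Case 1, H\"older's inequality gives
\[
\int_0^\infty wQ'\,ds\le\|w\|_{q/(q-1)}\|Q'\|_q\le\kappa c+o(1).
\]
In Case 2, we have $\int_1^\infty P^{-p}\,ds=\infty$ and $\int(Q/P)^p\,ds\le\|\nabla u\|_p^p$. Given $\delta'>0$, there is therefore a point $S\in(L^{1/\vartheta},S_1)$ with $Q(S)\le\delta'$, where $S_1$ does not depend on $q$ or $U$. Hence
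\[
\int_0^\infty wQ'\,ds\le\kappa\int_0^S(Q')_+\,ds=\frac\kappa2\Big(\int_0^S|Q'|\,ds+Q(S)\Big)\le\frac\kappa2\Big(S_1^{1-1/q}\|Q'\|_q+\delta'\Big).
\]
The right-hand side is at most $\kappa c+\kappa\delta'/2+o(1)$, and $\delta'$ is arbitrary. This proves \eqref{claim}.

By \eqref{three}, the convexity of $|\cdot|^p$ and \eqref{claim},
\begin{equation}\label{chain}
\frac1p\|\nabla u\|_p^p-\frac1p\|\nabla U_0\|_p^p\ge\int_0^\infty h\,(Q-Q_0)\,d\mu\ge\int_0^\infty G\,(Q-Q_0)\,d\mu-o(1).
\end{equation}
We estimate the contributions of the three terms of $G$. By Fubini's theorem and \ref{R3},
\[
\int_0^\infty\Gamma\,(Q-Q_0)\,d\mu=\int_{\R^N}f\,(U-U_0)\,dx\ge\int_{\R^N}f\,(u-U_0)\,dx.
\]
Let $B'\subset B_d$ be the centered ball of volume $\varepsilon/k$. Using \eqref{flux}, $u\prec U$ and $\phi\ge\phi_0$, we get
\[
\int_0^\infty\min\{ks,\varepsilon\}(Q-Q_0)\,d\mu=k\int_{B'}(U-U_0)\,dx\ge k\int_{B'}\big(V(x_0+x)-V(x)\big)\,dx\ge-C\varepsilon.
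\]
Finally, since $Q_0\ge0$, $Q\le(2c+o(1))s^{1-1/q}$ and $N\ge3$,
\[
\int_0^\infty\min\{s,\varepsilon\}(Q-Q_0)\,d\mu\le C\varepsilon^{2/N}+o(1).
\]
Inserting these bounds in \eqref{chain}, we obtain
\[
E(u)-E(U_0)\ge-C\varepsilon^{2/N}-o(1).
\]
Fix $k$ so large that $C\varepsilon^{2/N}<\delta/2$. This fixes $u$. For all $q$ sufficiently close to $1$, the last inequality contradicts Lemma~\ref{lem:gain}.
\end{proof}

\begin{remark}
If $U$ is required to lie in $\Cone$, then Theorem~\ref{thm:main}(ii) fails for $1<p<2$ and every $q\in(1,N/2)$. Take $u=Z_p$, which belongs to $\W$. The sharp Sobolev inequality and Lemma~\ref{lem:K} force $U=Z_p$. But the flux of $Z_p$ tends to $0$ at infinity when $p<2$, so $Z_p\notin\Cone$.
\end{remark}

\end{document}
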